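\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\fc{\mathfrak c}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\bd{\mathbf d}
\newcommand\bn{\mathbf n}
\newcommand\bH{\mathbf H}
\newcommand\CC{\mathbb C}
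\newcommand\RR{\mathbb R}
\newcommand\LL{\mathbb L}
\newcommand\Gm{\mathbb G_m}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\IC{\mathrm{IC}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Prim{\mathrm{Prim}}
\newcommand\sE{\mathsf E}
\newcommand\sF{\mathsf F}

\title{On the formal arc space of a non-split reductive monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouthier, Ng\^o and Sakellaridis computed the IC-function on the arc space of a split toric variety and of a split $L$-monoid. We compute it for every normal reductive monoid over a local function field, and every integral model on which an Iwahori group scheme acts from both sides. The group of units may be wildly ramified and need not be quasi-split. If the model is stable under a parahoric group whose reductive quotient has maximal dimension, the IC-function is the convolution of an explicit compactly supported function with the generating function of a product of local $L$-factors. These are the full Artin factors, formed with the invariants of both inertia and the monodromy operator. For the other models the IC-function is given by a Kazhdan--Lusztig recursion, and its zeta integrals are polynomial multiples of the $L$-factors.
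\end{abstract}

\section*{Introduction}

Let $X$ be a variety over a finite field $k$. By a theorem of Grinberg--Kazhdan and Drinfeld, the singularity of its arc space at a non-degenerate arc has a finite dimensional model. Bouthier, Ng\^o and Sakellaridis \cite{BNS} used these models to define a function $\IC_{\cL X}$. They proved that it generates an unramified local $L$-function when $X$ is a toric variety or an $L$-monoid with split group of units.

Local $L$-factors exist for all connected reductive groups over $F=k((t))$, and outside the unramified case they involve two further ingredients. If the group is ramified, one must take invariants under inertia. If it is not quasi-split, even spherical representations have a nonzero monodromy operator, and one must take its kernel. We show that the singularities of the arc space detect both. Our main result, Theorem \ref{main}, extends the two computations of \cite{BNS} to all connected reductive groups over $F$ and all their normal monoids, in every characteristic. A monoid over $F$ has many integral models, and the theorem applies to all those which are stable under a suitable special parahoric group. Theorem \ref{iwahori} treats arbitrary parahoric level.

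The closest earlier results concern groups defined over $k$. Sakellaridis and Wang \cite{SW} computed the IC-function of affine spherical varieties with full dual group; our primitive coweights are analogous to the minimal generators appearing there. For split groups, Bezrukavnikov, Braverman, Finkelberg and Kazhdan \cite{BBFK} introduced intermediate extensions like those of Section 2. Using the coherent realization of the affine Hecke category, they proved that these produce the expected $L$-factors at Iwahori level. The divisibility statement in Theorem \ref{iwahori} is therefore essentially theirs when the group is split. For general groups, Hsu and Yao \cite{HY} construct Schwartz spaces spectrally, under assumptions on the local Langlands correspondence.

The proof in \cite{BNS} rests on the smallness of a convolution map. For quasi-split groups one could follow it, using the ramified Satake equivalence of Zhu and Richarz \cite{Zhu,R1}. For the other groups smallness fails. We compute instead the full direct image across the bad fibre, by a version with several moving points of the argument of Haines and Richarz for the test function conjecture \cite{HR}. Verdier duality then gives a recursion for the IC-function, in the manner of \cite{KL}. We solve it in closed form with the help of Macdonald's Plancherel theorem. The required finiteness at Iwahori level comes from Laumon's local Fourier transform.

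We do not treat local fields of characteristic zero, nor integral models without Iwahori symmetry.

\section{IC-function of an integral model}

Let $k$ have $q$ elements, and put $\cO=k[[t]]$, $F=k((t))$, $\breve\cO=\bar k[[t]]$ and $\breve F=\bar k((t))$. Let $\Gamma$ be the Galois group of $F$, $I$ the inertia group and $\sigma$ a geometric Frobenius. We identify $\Ql$ with $\CC$. As in \cite{BNS}, $\IC_Y$ is the sum of the intersection complexes of the irreducible components of $Y$, each normalized to be generically $\Ql$ in degree zero. The same symbol denotes its trace function.

Let $G$ be a connected reductive group over $F$. Fix a maximal split torus $S$, with centralizer $G_0$, and a minimal parabolic subgroup $P_0=G_0N_0$. Let $T$ be the centralizer of a maximal $\breve F$-split torus which is defined over $F$ and contains $S$. We write $\nu$ and $\nu_0$ for the half-sums of the absolute positive roots of $G$ and $G_0$, for an order compatible with $P_0$.

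Let $\cI$ be the Iwahori group scheme of an alcove in the apartment of $S$, and $\Fl$ its affine flag variety \cite{PR}. The cells $\Fl_w$ are indexed by the Iwahori--Weyl group $\breve W$ of $G_{\breve F}$. We put $d(w)=\dim\Fl_w$ and $W=\breve W^\sigma$. The image of $\lambda\in X_*(T)$ in $X_*(T)_I\subset\breve W$ is denoted by $\bar\lambda$.

Let $X$ be a geometrically normal and integral affine monoid over $F$ with group of units $G$. By \cite{Rit} it is determined by
\[
\fc=\{\lambda\in X_*(T)\mid \lim_{a\to0}\lambda(a)\text{ exists in }X\}.
\]
This is the set of lattice points of a strictly convex rational polyhedral cone, stable under $\Gamma$ and the absolute Weyl group. Let $\fc^+$ be its dominant part. Embedding $X$ as a closed submonoid of a matrix algebra gives a character $\det:X\to\mathbb A^1$ whose non-vanishing locus is $G$. It is positive on $\fc-\{0\}$.

A \emph{model} of $X$ will mean a flat affine $\cO$-scheme $\cX$ of finite type with generic fibre $X$, such that left and right multiplication extend to actions of $\cI$. For instance, take a parahoric group scheme $\cG$ receiving $\cI$ and a $\cG$-stable lattice in the above representation of $X$. The closure of $X$ in the endomorphisms of the lattice is a model on which $\cG\times\cG$ acts.

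The arc space $\cL\cX$ is the functor $R\mapsto\cX(R[[t]])$. We shall see in Proposition \ref{model} that its completion at $x\in\cX(\cO)\cap G(F)$ has the form $Y_y\times\mathbf D^\infty$, where $Y$ is of finite type over $k$ and $\mathbf D$ is the formal disc. By \cite[Prop.~1.2]{BNS}, the number $\IC_{\cL\cX}(x)=\IC_Y(y)$ does not depend on the choice of $(Y,y)$.

Let $\Omega\subset\breve W$ index the double cosets in $\cX(\breve\cO)\cap G(\breve F)$.

\begin{definition}
A nonzero $\lambda\in\fc^+$ is primitive if a dominance relation $\lambda\le\mu_1+\dots+\mu_n$ with $\mu_j\in\fc^+-\{0\}$ forces $n=1$ and $\mu_1=\lambda$.

An element $w\in\Omega$ is primitive if it is maximal in $\Omega$ for the Bruhat order and is not of the form $w'y$ with $w'\in\Omega$ and $y\le\bar\lambda$ for some $\lambda\in\fc-\{0\}$. We write $\Prim(\cX)$ for the set of primitive elements of $\Omega$ fixed by $\sigma$.
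\end{definition}

The primitive coweights are among the minimal generators of $\fc^+$, so they form finitely many $\Gamma$-orbits $O_1,\dots,O_r$. Choose $\lambda_i\in O_i$. Let $\rho_i$ be the representation of ${}^LG=\hat G\rtimes\Gamma$ on $V_i=\bigoplus_{\lambda\in O_i}V_\lambda$ in which $\Gamma$ permutes a set of highest weight vectors, one in each summand. The set $\Prim(\cX)$ is also finite (Proposition \ref{components}), and we put
\[
P_\cX=\sum_{w\in\Prim(\cX)}\IC_{\overline{\Fl}_w}\in C_c^\infty(G(F)).
\]

We recall the parameters of Iwahori-spherical representations \cite{Ha}. The Kottwitz map identifies the quotient of $G_0(F)$ by its unique parahoric subgroup with $\Lambda=\pi_1(G_0)_I^\sigma$. An irreducible representation $\pi$ with Iwahori fixed vectors is a subquotient of the normalized induction $\pi_\chi$ of a character $\chi$ of $\Lambda$. Extend $\chi$ to a character $z$ of $\pi_1(G_0)_I$, that is, to an element of $Z(\hat G_0)^I$, and put
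\[
\varphi_\pi=\varphi_\chi=z\cdot(2\nu_0)(q^{1/2})\rtimes\sigma.
\]

Let $(\rho,V)$ be a representation of ${}^LG$ on which $\Gamma$ acts through a finite quotient. For tempered $\pi$, we define $L(s,\pi,\rho)^{-1}$ to be the numerator, in lowest terms and with constant term $1$, of
\begin{equation}\label{shahidi}
\frac{\det(1-u\varphi_\pi\mid V^I)}{\det(1-qu\varphi_\pi\mid V^I)},\qquad u=q^{-s}.
\end{equation}
This is the usual recipe for recovering the $L$-factor from the $\gamma$-factor. It gives the Artin factor, monodromy included, of any tempered Langlands parameter with this semisimplification. In general $\pi$ is the Langlands quotient of a representation induced from $\pi'\otimes\xi$, with $\pi'$ tempered and $\xi$ an unramified character of a Levi subgroup. One then decomposes $\rho$ under the connected centre of the $L$-group of the Levi subgroup, and multiplies the corresponding factors of $\pi'$, shifted by $\xi$.

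We call a parahoric group scheme $\cG$ \emph{large} if its reductive quotient has the greatest possible dimension. Large groups are special, and hyperspecial groups are large. If $\cG$ is large and $\pi$ has $\cG(\cO)$-fixed vectors, we shall check in Section 4 that
\begin{equation}\label{artin}
L(s,\pi,\rho)=\det(1-q^{-s}\varphi_\pi\mid V^I\cap\ker N)^{-1}.
\end{equation}
Here $N$ is the lowering operator of the $\Gamma$-invariant principal $\mathrm{SL}_2$ of $\hat G_0$. It is nonzero exactly when $G$ is not quasi-split.

Write $\pi_s=\pi\otimes|\det|^s$ and $\pi_s(f)=\int f(g)\pi_s(g)\,dg$.

\begin{theorem}\label{main}
Suppose that the actions of $\cI$ on $\cX$ extend to a large parahoric group scheme $\cG$. For every irreducible representation $\pi$ of $G(F)$ with $\cG(\cO)$-fixed vectors, and for $\mathrm{Re}(s)$ large,
\[
\pi_s(\IC_{\cL\cX})=\pi_s(P_\cX)\prod_{i=1}^rL\bigl(-\langle\nu,\lambda_i\rangle,\pi_s,\rho_i\bigr).
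\]
\end{theorem}

By the Satake isomorphism \cite{HRo}, this determines $\IC_{\cL\cX}$.

\begin{theorem}\label{iwahori}
For any model $\cX$, the function $\IC_{\cL\cX}$ is given by \eqref{formula} and the recursion of Proposition \ref{recursion}. For every irreducible representation $\pi$ of $G(F)$ with Iwahori fixed vectors, $\pi_s(\IC_{\cL\cX})$ converges for $\mathrm{Re}(s)$ large, and
\[
\pi_s(\IC_{\cL\cX})\prod_{i=1}^rL\bigl(-\langle\nu,\lambda_i\rangle,\pi_s,\rho_i\bigr)^{-1}
\]
is a Laurent polynomial in $q^{-s}$.
\end{theorem}

If $G$ is split and $\cX$ is constant, then $P_\cX$ is the characteristic function of $G(\cO)$. Theorem \ref{main} then contains Theorem 3.1 of \cite{BNS} and Theorem 4.1 as corrected in its erratum.

If $G=T$ is an arbitrary torus, it gives the identity of series with exponents in $\Lambda$
\[
\IC_{\cL\cX}=\Bigl(\sum_{w\in\Prim(\cX)}e^w\Bigr)\prod_{i=1}^r\Bigl(1-\prod_{\lambda\in O_i/I}e^{\bar\lambda}\Bigr)^{-1}.
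\]
For example, in odd characteristic the IC-function of $x^2-ty^2=z^2$ is $1+\mathrm{val}(z)$.

The operator $N$ already appears when $\cX$ is the maximal order of a division algebra of degree $n$. This model is smooth, so its IC-function is identically $1$. Accordingly, $V$ has dimension $n$ but $\ker N$ is a line.

\section{Global model}

The group $G$ descends to the henselization of $k(t)$ at $t=0$ \cite[\S3]{R1}. So do $S$, $T$ and $P_0$ up to conjugacy, and so does $X$, since it is determined by $\fc$. Flat affine models can be glued in along the formal disc. We may therefore assume that our data are defined over a smooth affine curve $C$, on which $t$ is an \'etale function with a single zero $o\in C(k)$. We may also assume that $G$ is reductive over $U=C-\{o\}$, and that $G$ and $X$ become split and constant on a finite \'etale Galois cover of $U$ whose group equals its decomposition group at $o$.

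Let $C_n$ be the $n$-th symmetric power of $C$. For $\bn\in\mathbb N^r$ put $C_\bn=\prod C_{n_i}$ and $|\bn|=\sum n_i$, and define $U_\bn$ likewise. Let $\Gr_\bn$ classify a point $(D_i)\in C_\bn$, an $\cI$-torsor on $C$, and a trivialization away from $o$ and the $D_i$. We write $\Gr_n$ when there is a single divisor.

These are Beilinson--Drinfeld Grassmannians \cite{He}. They are ind-projective over their bases, by \cite{R1} for one moving point and by the surjectivity of convolution in general. The \emph{central fibre}, where $D_i=n_io$, is $\Fl$. Over disjoint divisors they factorize into products. In particular, over $U_\bn$ we get the product of $\Fl$ with the Grassmannian of the reductive group $G$.

Choose $a$ so that $\delta=t^a\det$ is regular on $\cX$ and divisible by $t$. Then $\cX[1/\delta]=G_U$. Let $M_n$ classify pairs $(\cE,\phi)$, where $\cE$ is an $\cI$-torsor on $C$ and $\phi$ is a section of $\cX\times^\cI\cE$, such that the zero scheme $D$ of $\delta(\phi)$ is finite and flat of degree $n$ over the base. Here $\delta(\phi)$ is a section of a line bundle. Put $M=\bigsqcup M_n$.

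\begin{proposition}\label{model}
The functor $M_n$ is a closed subscheme of finite type of $\Gr_n$. An arc $x\in\cX(\cO)\cap G(F)$ defines a point $\bar x$ in a central fibre of $M$, and $(\cL\cX)_x\simeq M_{\bar x}\times\mathbf D^\infty$.
\end{proposition}

\begin{proof}
Away from $D$, the section $\phi$ trivializes $\cE$. Conversely, it is a closed condition on $\Gr_n$ that the trivialization extend to a section $\phi$ and that $\delta(\phi)$ vanish on $D$. The residual zero scheme is then finite and flat, so its emptiness is an open and closed condition. The matrix coefficients of a faithful representation of $\cI$ and of its dual lie in $\delta^{-b}k[\cX]$ for some $b$. Hence $M_n$ lies in a bounded part of $\Gr_n$.

Let $R$ be a local $k$-algebra with residue field $k$ and nilpotent maximal ideal. An $R$-point of $M$ deforming $\bar x$ is trivialized over $U_R$. By Beauville--Laszlo gluing, it is the same as a deformation $x'\in\cX(R[[t]])$ of $x$, taken modulo the free right action of
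\[
\ker\bigl(\cI(R[[t]])\to\cI(k[[t]])\bigr).
\]
The condition on the zero scheme of $\delta(x')$ is automatic, by Weierstrass preparation. Since $\cI$ is smooth, this kernel is represented by $\mathbf D^\infty$, and the universal torsor over $\widehat\cO_{M,\bar x}[[t]]$ is trivial. The product decomposition follows.
\end{proof}

For $w\in\breve W$, let $Y^\circ_{w,\bn}\subset\Gr_\bn$ be the following locus: the divisor $o+\sum D_i$ is multiplicity free, the position at $o$ is $w$, and the position at each point of $D_i$ belongs to $O_i$. Let $Y_{w,\bn}$ be its closure. It has pure dimension
\[
d(w)+\bn\cdot\bd,\qquad d_i=\langle2\nu,\lambda_i\rangle+1.
\]
Let $\cF_{w,\bn}$ be the restriction of $\IC_{Y_{w,\bn}}$ to the central fibre. It is an Iwahori equivariant complex on $\Fl$, defined over $k$ if $w\in W$.

\begin{proposition}\label{components}
The set $\Prim(\cX)$ is finite, and $\IC_{\cL\cX}$ is the sum of the trace functions of the $\cF_{w,\bn}$, for $w\in\Prim(\cX)$ and $\bn\in\mathbb N^r$.
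\end{proposition}

\begin{proof}
We work over $\bar k$. By the Cartan decomposition, a torsor with a generic trivialization lies in $M$ exactly when its position at $o$ is in $\Omega$ and its other positions are in $\fc^+$. For $w\in\Omega$, the divisor $\mathrm{val}(\delta(w))\,o+\sum\langle\det,\lambda_i\rangle D_i$ therefore defines a finite map $Y_{w,\bn}\to M$, injective on $Y^\circ_{w,\bn}$.

Closures are computed by convolution. When points of positions $\mu_1,\dots,\mu_n$ collide in $U$, one gets the Schubert variety of $\sum\mu_j$. Every element of $\fc^+$ is dominated by a sum of primitive ones, because only finitely many have a given value under $\det$. Thus the images of the $Y_{w,\bn}$ with $w\in\Omega$ cover $M$.

When a point of position $\lambda$ tends to $o$, the limit is the admissible locus \cite[Thm.~6.12]{HR}. This is the union of the $\Fl_y$ with $y\le\bar\mu$ for some Weyl conjugate $\mu$ of $\lambda$. It follows that $w\in\Omega$ fails to be primitive exactly when $\Fl_w$ lies in the central fibre of some $Y_{w',\ba}$ with $w'\in\Omega$ and $(w',\ba)\ne(w,0)$. In that case the image of $Y_{w,\bn}$ lies in that of $Y_{w',\bn+\ba}$, which has larger dimension. Hence the primitive $w$ suffice to cover $M$.

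Suppose that $w$ is primitive and that a point of $Y^\circ_{w,\bn}$ maps into the image of $Y_{w',\bn'}$. Primitivity, applied at $o$ and at each point of the divisors, gives $(w',\bn')=(w,\bn)$. So the disjoint union of the $Y_{w,\bn}$ with $w$ primitive is finite over $M$, takes generic points to generic points, and is bijective over a dense open subset. The direct image of its intersection complex is therefore $\IC_M$. The summands with $\sigma w\ne w$ contribute nothing to the trace of Frobenius, and the formula follows from Proposition \ref{model}.

For finiteness, fix one of the finitely many cosets $w_1X_*(T)_I$ in $\breve W$, and consider the $\mu$ with $w_1\mu\in\Omega$. They come from a subset of $T(\breve F)$ which is bounded in the closure of $T$ in $X$. Hence they lie in a rational polyhedron whose recession cone is spanned by the image $\bar\fc$ of $\fc$. By Gordan's lemma and noetherianity, all but finitely many of them have the form $\mu'+\bar\lambda$ with $w_1\mu'\in\Omega$ and $\lambda\in\fc-\{0\}$. For these, $w_1\mu$ is not primitive.
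\end{proof}

It remains to compute the $\cF_{w,\bn}$. For this the monoid plays no role, and each $O_i$ may be any finite $\Gamma$-stable set of dominant coweights on which $\nu$ is constant.

Let $\cA_\bn$ be the restriction of $\IC_{Y_{1,\bn}}$ over $U_\bn$, viewed on the Grassmannian of $G$. Convolution is small over $U$. Thus $\cA_\bn$ is the part invariant under $\prod\mathfrak S_{n_i}$ of the direct image of the intersection complex of the convolution space, as in \cite{MV} and \cite[\S4]{BNS}.

Write $j$ for the embeddings over $U_\bn\subset C_\bn$ and $i$ for those of the central fibres. For $\ba+\bb=\bn$, embed $\Gr_\bb$ in $\Gr_\bn$ by adding $\ba\,o$ to the divisors. Stratifying by the multiplicity of $o$ and using factorization, we obtain the following equality in the Grothendieck group of $\Gr_\bn$:
\begin{equation}\label{strata}
\IC_{Y_{w,\bn}}=\sum_{\ba+\bb=\bn}j_!(\cF_{w,\ba}\boxtimes\cA_\bb).
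\end{equation}

\section{Central elements}

Besides $j_*$, we use a functor $\sE$ taken from the theory of the local Fourier transform. Let $h:C_\bn\to\mathbb A^1$ be the sum of the values of $t$ on the divisors, and let $\cL_\psi$ be a nontrivial Artin--Schreier sheaf. For a complex $\cP$ on a scheme $Y$ over $C_\bn$, define $\sE(\cP)$ to be the nearby cycles at $\eta=\infty$ of the complex $\cP\otimes\cL_\psi(\eta h)$ on $Y\times\mathbb A^1_\eta$. After choosing a Frobenius element at $\infty$, this is a Weil complex on $Y$.

The functor $\sE$ is exact on perverse sheaves and commutes with proper direct images, smooth inverse images and exterior products \cite[\S4]{Il}. It is the identity on complexes supported on the central fibre, where $h=0$. For a local system $\cV$ on $U$, the complex $\sE(j_!\cV)$ is supported at $o$ and lies in degree one \cite[1.3.1.2, 2.3.2.1]{La}.

Let $\cV_i$ be the graded local system on $U$ defined by the action of $\Gamma$ on $V_i$, with the weight space of $\mu$ placed in degree $2\langle\nu,\lambda_i+\mu\rangle$ and Tate twisted by $-\langle\nu,\lambda_i+\mu\rangle$. These degrees are even. Near $o$ it also carries a grading by $\pi_1(G_0)_I$, on which characters of that group act. We write $\delta_0^{1/2}$ for the character $\mu\mapsto q^{-\langle\nu-\nu_0,\mu\rangle}$.

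\begin{proposition}\label{central}
Let $\sF$ be either $i^*j_*$ or $i^*\sE j_!$, and put $\cB_\bn=\sF(\IC_{\Fl_1}\boxtimes\cA_\bn)$. For every equivariant complex $\cF$ on $\Fl$,
\[
\sF(\cF\boxtimes\cA_\bn)\simeq\cF*\cB_\bn\simeq\cB_\bn*\cF.
\]
The trace function of $\cB_\bn$ is central in the Iwahori--Hecke algebra. It acts on $\pi_\chi$ by the trace of $z\,\delta_0^{1/2}\,\mathrm{Frob}$ on the complex $\bigotimes_i\Sym^{n_i}\sF(\cV_i)$.
\end{proposition}

\begin{proof}
The first assertion is the argument of Gaitsgory \cite{Ga}. Consider the two spaces of successive modifications, one at $o$ and one along the $D_i$, performed in either order. Each is a twisted product, is ind-proper over $\Gr_\bn$, and is isomorphic to it over $U_\bn$. The functor $\sF$ commutes with proper direct images, with smooth inverse images and with the exterior product by $\cF$. This gives the two isomorphisms, and hence centrality.

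To compute the eigenvalue we follow \cite{HR}. Let $\cG$ be a special parahoric group scheme receiving $\cI$, and put $K=\cG(\cO)$. Proper direct image replaces $\cI$ by $\cG$, and replaces the function of $\cB_\bn$ by its convolution $\beta$ with the characteristic function of $K$. By the Iwasawa decomposition, the eigenvalue is
\begin{equation}\label{satake}
\sum_{\mu\in\Lambda}\chi(\mu)\,\delta_0^{1/2}(\mu)\sum_{g\in N_0(F)\mu K/K}\beta(g).
\end{equation}

Let $\Gm$ act on the Grassmannian of $\cG$ through a strictly dominant cocharacter of $S$. The inner sum in \eqref{satake} is the trace at $\mu$ of the hyperbolic localization, defined by compactly supported cohomology of the attractors. On equivariant complexes, hyperbolic localization commutes with direct and inverse images along the base and with nearby cycles. This is Braden's theorem in the form of \cite[\S3]{R2}. It therefore commutes with $\sF$.

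The centralizer $\cG_0$ of $\Gm$ in $\cG$ is the parahoric group scheme of $G_0$. Its Grassmannian maps properly and injectively to the fixed locus. Over $U_\bn$, its image contains all fixed points in the support of our complex. Thus the hyperbolic localization of $\cA_\bn$ is a complex $\cA_\bn^0$ on the Grassmannian of $G_0$, and the inner sum is the trace of $\sF(\cA_\bn^0)$ at the point $\mu$ of the flag variety of $\cG_0$.

The geometric components of that flag variety are indexed by $\pi_1(G_0)_I$, and its rational points by $\Lambda=\pi_1(G_0)_I^\sigma$. Each rational component thus has exactly one rational point. By the Lefschetz formula, the trace at $\mu$ equals the trace on the cohomology of the whole component. Since the support is proper over $C_\bn$, we may take cohomology before applying $\sF$.

For one moving point, the direct image of $\cA^0$ to $U$ has cohomology $\cV_i$. This is the compatibility of the geometric Satake equivalence with constant terms and with the Galois action \cite[\S3]{HR}. For several points, fusion \cite[\S6]{MV} shows that the direct image of $\cA_\bn^0$ to $U_\bn$ has as its cohomology the product of the exterior symmetric powers $\cV_i^{(n_i)}$. Moreover, positions $\mu_1,\mu_2,\dots$ specialize into the component $\sum\bar\mu_j$, by \cite{R1} for one point and by convolution in general. Finally, the K\"unneth formula gives $\sF(\cV_i^{(n_i)})=\Sym^{n_i}\sF(\cV_i)$, compatibly with the gradings. Substituting in \eqref{satake} proves the proposition, since the components not fixed by $\sigma$ contribute no trace.
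\end{proof}

Inertia acts on $\cV_i$ through a finite quotient, so $i^*j_*\cV_i$ has cohomology $\cV_i^I\oplus\cV_i^I(-1)[-1]$. For $\sF=i^*j_*$, the series $\sum\cB_\bn u^\bn$ therefore acts on $\pi_\chi$ by
\begin{equation}\label{eigen}
\prod_{i=1}^r\frac{\det(1-q^{\langle\nu,\lambda_i\rangle+1}u_i\varphi_\chi\mid V_i^I)}{\det(1-q^{\langle\nu,\lambda_i\rangle}u_i\varphi_\chi\mid V_i^I)}.
\end{equation}
The other choice of $\sF$ gives a finiteness statement. Note that $j$ is affine, so $j_!(\IC_{\overline\Fl_w}\boxtimes\cA_\bn)$ is a shifted perverse sheaf.

\begin{corollary}\label{finite}
There is an integer $n_0\ge1$ such that, for all $w\in W$ and $|\bn|>n_0$, no simple constituent of $j_!(\IC_{\overline\Fl_w}\boxtimes\cA_\bn)$ is supported on the central fibre.
\end{corollary}

\begin{proof}
Call this complex $\cP$. Since $\sE$ is exact and would preserve such a constituent, it is enough to show that $\sE(\cP)=0$.

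For $\bb\ne0$ we have $\sE(\cA_\bb)=0$ over $U_\bb$. Indeed, the convolution space is \'etale locally the product of $U^{|\bb|}$ with a fixed variety, and $\sE$ kills the constant sheaf on $U$. By factorization, $\sE(\cP)$ is supported on the central fibre.

The complex $i^*\sE j_!\cV_i$ lies in odd degrees, so its symmetric powers vanish beyond its dimension. Let $n_0$ be at least the sum of these dimensions. Proposition \ref{central}, applied over every finite extension of $k$, shows that all trace functions of $\sE(\cP)$ vanish when $|\bn|>n_0$. As $\sE(\cP)$ is a shifted perverse sheaf, it is zero.
\end{proof}

\section{Spherical case}

Let $\bH$ be the Hecke algebra of $W$ over $\CC[v^{\pm1}]$ for the weight function $d$. It has a basis $(T_w)$, with $(T_s-v^{d(s)})(T_s+v^{-d(s)})=0$ for simple reflections $s$. The \emph{degree} of an element is the largest degree in $v$ of its coefficients in this basis. The bar involution is the conjugate-linear ring automorphism with $\bar v=v^{-1}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$. It is unitriangular, so a bar-invariant element of negative degree is zero.

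Let $W_0$ be the relative Weyl group. Through the Bernstein elements $\theta_\mu$, the centre of $\bH$ is $\CC[v^{\pm1}][\Lambda]^{W_0}$, and it acts on $\pi_\chi$ by evaluation at $\chi$; see \cite{Ro}. The elements $\bar\theta_\mu$ and $\theta_{w_0\mu}$ are conjugate under $T_{w_0}$. Hence the bar involution fixes $\RR[\Lambda]^{W_0}$.

Choose $e$ such that $\sigma^e$ acts trivially on $\breve W$ and on the $V_i^I$. From now on $m$ is a positive integer congruent to $1$ modulo $e$, and $F_m$ is the unramified extension of degree $m$. At $v=q^{m/2}$, the algebra $\bH$ becomes the Iwahori--Hecke algebra of $G(F_m)$, the Iwahori subgroup having volume one. The element $v^{d(w)}T_w$ becomes the characteristic function of the double coset of $w$, so the $T_w$ are orthonormal. Consequently, an element has degree at most $a$ if and only if its $L^2$-norm is $O(q^{ma/2})$ as $m\to\infty$.

A mixed equivariant complex $\cF$ on $\Fl$ has a class
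\[
[\cF]=\sum_{w\in W}\sum_{n,\alpha}(-1)^n\frac{\alpha}{|\alpha|}\,v^{\mathrm{wt}(\alpha)+d(w)}\,T_w\in\bH,
\]
where $\alpha$ runs over the Frobenius eigenvalues on the $n$-th cohomology of the stalk at $w$. At $v=q^{1/2}$ this is the trace function. The class is determined by the trace functions for all our $m$, as one sees by grouping the $\alpha$ according to $\alpha^e$. In particular it is multiplicative for convolution.

Verdier duality corresponds to the bar involution. For a cell $\Fl_w$ with $w\in W$, this holds because the dual of the extension by zero of its constant sheaf is the convolution inverse of the analogous extension from $\Fl_{w^{-1}}$. For a nontrivial $\sigma$-orbit of cells, both the extension by zero and its dual have class zero.

For $w\in W$, put $C_w=v^{-d(w)}[\IC_{\overline\Fl_w}]$ and
\[
\Phi_w=\sum_\bn\Phi_{w,\bn}u^\bn\in\bH[[u_1,\dots,u_r]],\qquad
\Phi_{w,\bn}=v^{-d(w)-\bn\cdot\bd}[\cF_{w,\bn}].
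\]
The $C_w$ form the Kazhdan--Lusztig basis, and $\Phi_{w,0}=C_w$. Proposition \ref{components} becomes
\begin{equation}\label{formula}
\IC_{\cL\cX}=\sum_{w\in\Prim(\cX)}v^{d(w)}\Phi_w\quad\text{at }v=q^{1/2},\ u_i=q^{d_i/2}.
\end{equation}
The sum is locally finite on $G(F)$, because $\mathrm{val}\circ\det$ tends to infinity with $\bn$ on the support of $\Phi_{w,\bn}$.

Decompose $V_i^I=\bigoplus_a\Sym^a(\CC^2)\otimes V_{i,a}$ under the principal $\mathrm{SL}_2$ of $\hat G_0$, and put $h_{i,a}(u)=\det(1-uz\sigma\mid V_{i,a})$. As a function of $z$ this belongs to $\RR[\Lambda][u]$, because $V_i$ is defined over $\mathbb Q$. Set
\[
f(u)=\prod_{i,a}\prod_{n=0}^ah_{i,a}(v^{a-2n}u_i),\qquad
\LL=\prod_{i,a}h_{i,a}(v^{-a-1}u_i)^{-1}.
\]
Thus $f(u)$ specializes to $\prod_i\det(1-u_i\varphi_\chi\mid V_i^I)$. Let $b=\sum v^{-\bn\cdot\bd}[\cB_\bn]u^\bn$, formed with $\sF=i^*j_*$. Formula \eqref{eigen}, applied to all the $F_m$, gives
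\begin{equation}\label{b}
b=\frac{f(vu)}{f(v^{-1}u)}=\prod_{i,a}\frac{h_{i,a}(v^{a+1}u_i)}{h_{i,a}(v^{-a-1}u_i)}.
\end{equation}
Since $b$ is central, comparing powers of $v$ in $\log b$ shows that each $h_{i,a}$ is $W_0$-invariant. We let the bar involution fix the $u_i$. Then $f$ and $\LL$ are central, $\bar f=f$, and $\LL=b\,\overline\LL$.

\begin{proposition}\label{recursion}
The series $\Phi_w$ is the unique element of $\bH[[u]]$ such that $\Phi_w=b\,\overline{\Phi_w}$ and all coefficients of $\Phi_w-T_w$ have negative degree.
\end{proposition}

\begin{proof}
For $Y$ of pure dimension $n$, the Verdier dual of $\IC_Y$ is $\IC_Y[2n](n)$. Dualize \eqref{strata}, restrict to the central fibre, and apply Proposition \ref{central}. This gives
\[
v^{-2d(w)-2\bn\cdot\bd}[\cF_{w,\bn}]=\sum_{\ba+\bb=\bn}v^{-2\bb\cdot\bd}\,\overline{[\cF_{w,\ba}]}\,[\cB_\bb],
\]
which is the first condition.

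Suppose that $(y,\bn)\ne(w,0)$. By the support condition on an intersection complex, the $n$-th cohomology sheaf of $\cF_{w,\bn}$ vanishes on $\Fl_y$ unless $n+d(y)<d(w)+\bn\cdot\bd$. By Gabber's purity theorem \cite{BBD}, its weights are at most $n$. This gives the second condition.

If two solutions differed, a nonzero coefficient of their difference with $|\bn|$ minimal would be bar-invariant of negative degree, which is impossible.
\end{proof}

The hypothesis on the parahoric group enters only through the next lemma.

\begin{lemma}\label{macdonald}
A large parahoric group scheme $\cG$ is special. If a tempered subquotient of $\pi_\chi$ has $\cG(\cO)$-fixed vectors, then $\chi$ is unitary. The same holds over each $F_m$.
\end{lemma}

\begin{proof}
Give each wall of the apartment of $S$ the weight $d(s)$, where $s$ is a simple reflection conjugate to the reflection in that wall. Up to a constant, the dimension of the reductive quotient at a facet is twice the sum of the weights of the walls containing it. Parallel walls have the same weight, except in factors of type $\tilde C_n$ with $n\ge1$, where two weights may alternate. In all cases there is a special vertex which lies on a wall of maximal weight in every direction; see \cite{Br}. These vertices are therefore exactly the large ones, over $F$ and over $F_m$.

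This condition on the weights is the standard case of Macdonald. In that case the spherical Plancherel measure is supported on the unitary characters \cite[Thm.~5.1.2]{Ma}. Macdonald treats simply connected groups. The general statement follows by restriction to the centre and to the simply connected cover of the derived group.
\end{proof}

For unitary $\chi$ there is no cancellation in the last expression of \eqref{b}, so \eqref{shahidi} reduces to \eqref{artin}. The condition on the walls is inherited by Levi subgroups. Applying the lemma to the Langlands data gives \eqref{artin} for all $\cG(\cO)$-spherical representations.

\begin{proposition}\label{closed}
Let $\cG$ be large. If $w\in W$ and $\overline\Fl_w$ is stable under $\cG(\breve\cO)$, then $\Phi_w=C_w\LL$.
\end{proposition}

\begin{proof}
The series $C_w\LL$ satisfies the first condition of Proposition \ref{recursion}, since $\overline{C_w}=C_w$ and $\LL=b\,\overline\LL$.

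Let $\zeta\in\RR[\Lambda]^{W_0}$. At $v=q^{m/2}$, the function $C_w$ is left invariant under the large parahoric subgroup of $G(F_m)$. By Lemma \ref{macdonald} and the Plancherel theorem,
\[
\|C_w\zeta\|\le\|C_w\|\cdot\sup_{\chi\text{ unitary}}|\zeta(\chi)|.
\]
The right side is bounded independently of $m$, so $C_w\zeta$ has degree at most zero. The coefficients of $\LL-1$ lie in $v^{-1}\RR[v^{-1}][\Lambda]^{W_0}$. Hence $C_w\LL$ also satisfies the second condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\cX(\breve\cO)\cap G(\breve F)$ is stable under $\cG(\breve\cO)$, and a primitive $w$ is maximal in $\Omega$. Proposition \ref{closed} therefore applies to every term of \eqref{formula}. So $\IC_{\cL\cX}$ is the convolution of $P_\cX$ with the specialization of $\LL$. On $\pi_s$ this specialization acts by
\[
\prod_{i=1}^r\det\bigl(1-q^{\langle\nu,\lambda_i\rangle}\varphi_{\pi_s}\mid V_i^I\cap\ker N\bigr)^{-1},
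\]
and we conclude by \eqref{artin}. The term indexed by $\bn$ has at most exponential size and is supported on elements of length $O(|\bn|)$. This gives absolute convergence for $\mathrm{Re}(s)$ large.
\end{proof}

\section{Iwahori case}

For general $w$, the series $\Phi_w$ is not a central multiple of $C_w$. We first show that it is rational. We then locate its poles by means of a functional equation.

\begin{lemma}\label{length}
Every element of $\bH$ is a finite $\CC[v^{\pm1}]$-linear combination of the series $u^\ba\Phi_y$ with $y\in W$ and $|\ba|\le n_0$.
\end{lemma}

\begin{proof}
Let $\cK$ be the Grothendieck group of mixed equivariant complexes on $\Fl$. For a simple perverse sheaf $\cF$, let $\phi(\cF)\in\cK[[u]]$ have coefficients $i^*j_{!*}(\cF\boxtimes\cA_\bn)$, and extend $\phi$ additively. Its constant term is the identity, so we can write $\IC_{\overline\Fl_w}=\sum_\ba u^\ba\phi(x_\ba)$ with $x_\ba\in\cK$. By \eqref{strata}, this implies
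\[
j_!(\IC_{\overline\Fl_w}\boxtimes\cA_\bn)=\sum_{\ba+\bb=\bn}j_{!*}(x_\ba\boxtimes\cA_\bb)
\]
in the Grothendieck group of $\Gr_\bn$, where $j_{!*}$ is extended additively from simple objects. The part of the right side supported on the central fibre is $x_\bn$. By Corollary \ref{finite}, it vanishes for $|\bn|>n_0$.

A simple $\cF$ is either a shift and twist of $\IC_{\overline\Fl_y}$ with $y\in W$, or is induced from a nontrivial $\sigma$-orbit. In the second case $\phi(\cF)$ has class zero in $\bH[[u]]$. Taking classes and rescaling the $u_i$ gives the assertion for $C_w$, and the $C_w$ span $\bH$.
\end{proof}

Let $\tau$ denote the coefficient of $T_1$. Let $*$ be the conjugate-linear anti-involution with $T_w^*=T_{w^{-1}}$, $v^*=v$ and $u_i^*=u_i^{-1}$.

\begin{proposition}\label{rational}
For every $w\in W$ the following hold.
\begin{enumerate}
\item The degree of $\Phi_{w,\bn}$ is at most $-|\bn|/n_0$.
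\item The series $Q_w=f(v^{-1}u)\Phi_w$ is a polynomial in $u$.
\item At $v=q^{m/2}$, the series $\Phi_w$ converges in the operator norm of $L^2(G(F_m))$ on a polydisc of radius greater than one.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{length}, $C_w=\Phi_w+\sum c_{y,\ba}u^\ba\Phi_y$, with $0<|\ba|\le n_0$. Proposition \ref{recursion} and induction on $\ba$ show that each $c_{y,\ba}$ has negative degree. The first assertion follows by induction on $|\bn|$, for all $w$ at once.

Multiplication by a fixed element of $\bH$ raises degrees by a bounded amount. So the coefficient of $u^\bn$ in $Q_w$ has negative degree for $|\bn|$ large. By \eqref{b} and Proposition \ref{recursion}, $Q_w$ is bar-invariant. This coefficient is therefore zero.

For the third assertion we use Opdam's generating function for the trace \cite{Op}. For fixed $h\in\bH$, the series $\sum_\mu\tau(\theta_\mu h)e^{-\mu}$ is the expansion of a rational function whose denominator is a product of binomials $1\pm v^ae^\alpha$, with the $\alpha$ in a strictly convex cone. (One reduces to the Hecke algebra of the Coxeter subgroup of $W$ by treating separately the finitely many cosets of its translation lattice which contribute.) Consequently $\tau(\theta_\mu h)$ is bounded on $|v|=1$ by a polynomial in the length of $\mu$.

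Now $\Phi_w=Q_w/f(v^{-1}u)$, and the coefficients of $1/f$ are traces on symmetric powers of the $V_i^I$, whose dimensions grow polynomially. Hence the Laurent polynomial $\tau(\Phi_{w,\bn}^*\Phi_{w,\bn})$ has coefficients bounded by a polynomial in $|\bn|$. Its degree is at most $-2|\bn|/n_0$. So, at $v=q^{m/2}$,
\[
\|\Phi_{w,\bn}\|=O\bigl((1+|\bn|)^A\,q^{-m|\bn|/2n_0}\bigr)
\]
for some $A$. The element $\Phi_{w,\bn}$ is supported on lengths $O(|\bn|)$, the group $W$ has polynomial growth, and the operator norm of $T_y$ is polynomial in $d(y)$ by Harish-Chandra's estimate for the function $\Xi$. The same bound therefore holds for the operator norm, with a larger $A$.
\end{proof}

We now replace each $V_i$ by its dual, and each $u_i$ by $u_i^{-1}$. This gives series $\Phi_y^\vee$ and $b^\vee=b^*$ in $\bH[[u^{-1}]]$. We choose $n_0$ large enough for both situations. Put $D=\sum\dim V_i^I$. By \eqref{b}, $b\,b^\vee=v^{2D}$ as rational functions of $u$.

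\begin{proposition}\label{functional}
As a rational function of $u$, the product $v^{-D}b^\vee\Phi_w$ is a finite linear combination, with constant coefficients, of the $u^\bn\Phi_y^\vee$ with $\bn\in\mathbb Z^r$.
\end{proposition}

\begin{proof}
We use Lusztig's principle that an isometry commuting with bar involutions preserves the span of an almost orthonormal basis; compare \cite[\S14.2]{Lu1}.

Let $\widehat\bH$ be the completion of $\bH[u^{\pm1}]$ in which a series converges when the degrees of its terms tend to $-\infty$. It is a ring, because the structure constants of $\bH$ have bounded degree \cite{Br}, \cite[\S13]{Lu2}. It contains the $\Phi_y$ and the $\Phi_y^\vee$. Expand $1$ as in Lemma \ref{length} and apply $x\mapsto b\bar x$. This shows that $b$ is a finite combination of the $u^\ba\Phi_y$. Thus $b$ lies in $\widehat\bH$ and satisfies the estimates of Proposition \ref{rational}, up to a fixed power of $v$. The same is true of $b^\vee$.

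We claim that $b\,b^\vee=v^{2D}$ also holds in $\widehat\bH$. At $v=q^{m/2}$, both series converge in operator norm when all $|u_i|=1$. Their product is $v^{2D}$ in every irreducible tempered representation, hence on $L^2(G(F_m))$. By the polynomial bounds in the preceding proof, each coefficient of the formal product is a convergent Laurent series in $v^{-1}$. It is determined by its values at the $q^{m/2}$, which proves the claim.

For $x\in\widehat\bH$, the coefficient of $T_1u^0$ in $x^*x$ has degree $2\deg x$. It follows that multiplication by $\gamma=v^{-D}b^\vee$ preserves degrees. Since $\Phi_y^\vee-T_y$ has negative degree, each $x\in\widehat\bH$ has unique coordinates in $\CC((v^{-1}))$ with respect to the $u^\bn\Phi_y^\vee$. Their degrees are at most $\deg x$ and tend to $-\infty$.

For $h\in\bH$, let $J(h)$ and $J'(h)$ be the families of coordinates of $h$ and $\gamma h$. By Lemma \ref{length}, $J(h)$ consists of finitely many Laurent polynomials, and involves only the monomials $u^{-\ba}$ with $|\ba|\le n_0$. Since $\Phi_y^\vee=b^\vee\overline{\Phi_y^\vee}$, we have
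\begin{equation}\label{J1}
J'(h)=v^{-D}\,\overline{J(\bar h)}.
\end{equation}
Extend $J$ and $J'$ term by term to $\bH[[u]]$. Each coordinate receives finitely many contributions, so it is a Laurent polynomial in $v$, and \eqref{J1} persists.

If $x\in\bH[[u]]$ converges in $\widehat\bH$, then $J'(x)$ is the family of coordinates of $\gamma x$, by continuity. Taking $x=bh$, we get
\begin{equation}\label{J2}
J'(bh)=v^DJ(h)
\end{equation}
for $h\in\bH$, and then term by term for all $h\in\bH[[u]]$. From \eqref{J1} and \eqref{J2},
\[
J'(\Phi_w)=J'(b\,\overline{\Phi_w})=v^DJ(\overline{\Phi_w})=\overline{J'(\Phi_w)}.
\]
The coordinates of $\gamma\Phi_w$ are thus bar-invariant Laurent polynomials of degree at most zero, hence constants. Their degrees tend to $-\infty$, so almost all vanish. Clearing denominators by Proposition \ref{rational} turns the resulting identity in $\widehat\bH$ into an identity of rational functions.
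\end{proof}

\begin{proof}[Proof of Theorem \ref{iwahori}]
The first assertion was proved in Section 4. Convergence for $\mathrm{Re}(s)$ large follows from Proposition \ref{rational}, as in the proof of Theorem \ref{main}. Put $v=q^{1/2}$, and write $L(s,\pi,\rho_i)^{-1}=g_i(q^{-s})$. By \eqref{formula}, it suffices to show that
\begin{equation}\label{goal}
\pi(\Phi_w)\prod_ig_i(v^{-1}u_i)
\end{equation}
is a polynomial in $u$.

Suppose first that $\pi$ is tempered. By Proposition \ref{rational}, the poles of $\pi(\Phi_w)$ lie on hyperplanes $u_i=a$ with $|a|>1$. Such a hyperplane meets the region where all $|u_j|>1$, on which the $\pi(\Phi_y^\vee)$ are regular. By Proposition \ref{functional}, the order of the pole is at most that of $\pi(b)$. By \eqref{shahidi} and \eqref{b}, the denominator of $\pi(b)$ is $\prod g_i(v^{-1}u_i)$. So \eqref{goal} is a polynomial, of degree at most that of $Q_w$.

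In general, let $\pi$ be the Langlands quotient of the representation induced from $\pi'\otimes\xi$, and let $\xi$ vary. Form \eqref{goal} with the induced representation and the factors of $\pi'\otimes\xi$. Its coefficients are regular functions of $\xi$. For unitary $\xi$ the induced representation is a sum of tempered ones, and the numerator of a product divides the product of the numerators. The coefficients of degree greater than that of $Q_w$ therefore vanish for unitary $\xi$. They vanish for all $\xi$ by Zariski density, and we pass to the quotient $\pi$.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{main} cannot be dropped. For a non-maximal hereditary order in $\mathrm{Mat}_2(F)$, the IC-function is the characteristic function of the order and $P_\cX$ is the unit of the Iwahori--Hecke algebra, but the IC-function is not central.

In fact Proposition \ref{closed} characterizes the large groups. Let $K$ be a parahoric subgroup containing $\cI(\cO)$, with Weyl group $W_K$ and longest element $w_K$. Suppose that $\Phi_{w_K}=C_{w_K}\LL$ whenever $r=1$ and $O_1=\{\lambda\}$ is a dominant cocharacter of $S$. The highest weight line of $V_\lambda$ lies in $V_\lambda^I\cap\ker N$, and $\varphi_\chi$ acts on it by $\chi(\lambda(t))$. If $\pi_\chi$ has a tempered $K$-spherical subquotient, Proposition \ref{rational} gives $|\chi(\lambda(t))|<q^{1/2}$. Applying this to the multiples of all such $\lambda$ and to the $W_0$-conjugates of $\chi$, we see that $\chi$ is unitary.

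The $K$-spherical Plancherel measure is then carried by the unitary principal series, in which the space of $K$-fixed vectors has dimension $|W_0|/|W_K|$. Comparing with a large subgroup $K'$, we get $\mathrm{vol}(K')/\mathrm{vol}(K)=|W_0|/|W_K|$. The same holds over every $F_m$. Letting $m$ tend to infinity gives $d(w_K)=d(w_{K'})$, so $K$ is large.
\end{remark}

\begin{thebibliography}{BBFK}

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BBFK]{BBFK} R.~Bezrukavnikov, A.~Braverman, M.~Finkelberg, D.~Kazhdan, \emph{A fusion construction of local $L$-factors}, arXiv:2303.00913.

\bibitem[BNS]{BNS} A.~Bouthier, B.~C.~Ng\^o, Y.~Sakellaridis, \emph{On the formal arc space of a reductive monoid}, Amer. J. Math. 138 (2016), 81--108; erratum, ibid. 139 (2017).

\bibitem[Br]{Br} K.~Bremke, \emph{On generalized cells in affine Weyl groups}, J. Algebra 191 (1997).

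\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. 144 (2001).

\bibitem[Ha]{Ha} T.~Haines, \emph{On Satake parameters for representations with parahoric fixed vectors}, Int. Math. Res. Not. (2015).

\bibitem[HR]{HR} T.~Haines, T.~Richarz, \emph{The test function conjecture for parahoric local models}, J. Amer. Math. Soc. 34 (2021).

\bibitem[HRo]{HRo} T.~Haines, S.~Rostami, \emph{The Satake isomorphism for special maximal parahoric Hecke algebras}, Represent. Theory 14 (2010).

\bibitem[He]{He} J.~Heinloth, \emph{Uniformization of $\cG$-bundles}, Math. Ann. 347 (2010).

\bibitem[HY]{HY} C.-H.~Hsu, H.~Yao, \emph{Schwartz spaces on $L$-monoids: non-Archimedean}, arXiv:2607.28507.

\bibitem[Il]{Il} L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).

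\bibitem[La]{La} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).

\bibitem[Lu1]{Lu1} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Lu2]{Lu2} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, 2003.

\bibitem[Ma]{Ma} I.~G.~Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras, 1971.

\bibitem[MV]{MV} I.~Mirkovi\'c, K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem[Op]{Op} E.~Opdam, \emph{A generating function for the trace of the Iwahori--Hecke algebra}, in Studies in memory of Issai Schur, Progr. Math. 210, 2003.

\bibitem[PR]{PR} G.~Pappas, M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008).

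\bibitem[R1]{R1} T.~Richarz, \emph{Affine Grassmannians and geometric Satake equivalences}, Int. Math. Res. Not. (2016).

\bibitem[R2]{R2} T.~Richarz, \emph{Spaces with $\Gm$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019).

\bibitem[Rit]{Rit} A.~Rittatore, \emph{Algebraic monoids and group embeddings}, Transform. Groups 3 (1998).

\bibitem[SW]{SW} Y.~Sakellaridis, J.~Wang, \emph{Intersection complexes and unramified $L$-factors}, J. Amer. Math. Soc. 35 (2022), 799--910.

\bibitem[Zhu]{Zhu} X.~Zhu, \emph{The geometric Satake correspondence for ramified groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\end{thebibliography}
\end{document}
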